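\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Avg}{\operatorname*{Avg}}

\begin{document}
\title[Endpoint maximal estimates for rough wave equations]{Endpoint maximal estimates for wave equations with rough coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35L05, Secondary 42B37}
\keywords{Wave operator, maximal estimate, rough coefficients}

\begin{abstract}
We study the operator $f\mapsto\sup_{0<t<1}|e^{it\sqrt{-\Delta_g}}f|$ for metrics $g$ of class $C^\alpha$, from Lipschitz ($\alpha=1$) to $C^{1,1}$ ($\alpha=2$). For all $d\ge2$ and $2<q<\infty$ we find the regularity threshold for its $H^s$--$L^q$ boundedness in this class, and we prove the strong type estimate at the threshold. The estimate extends to time dependent coefficients. The Euclidean case is due to Cho--Lee--Li, apart from one exponent that was settled by An--Li--Wang and Lee--Zhao.
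\end{abstract}
\maketitle

\section{Introduction}
Let $(M,g)$ be a Riemannian manifold of dimension $d\ge2$. Solutions of the wave equation $\partial_t^2u=\Delta_gu$ are built from the half-waves $e^{\pm it\sqrt{-\Delta_g}}f$. Our subject is the maximal estimate
\begin{equation}\label{max}
\Big\|\sup_{0<t<1}\big|e^{it\sqrt{-\Delta_g}}f\big|\Big\|_{L^q(M)}\le C\|(1-\Delta_g)^{s/2}f\|_{L^2(M)}
\end{equation}
at the smallest possible $s$, and the way this exponent depends on the smoothness of $g$. For $1\le\alpha\le2$ put
\[
q_\alpha=\frac{2(d+2/\alpha)}{d-1},\qquad
s_\alpha(q)=\begin{cases}\frac12+\frac{2(d-1)}{2+\alpha}\big(\frac12-\frac1q\big),&2\le q\le q_\alpha,\\[4pt] \frac d2-\frac dq,&q_\alpha\le q\le\infty.\end{cases}
\]

\subsection{The Euclidean estimate}
For the flat metric on $\R^d$, Rogers and Villarroya \cite{RV} showed that \eqref{max} is true for $s>s_2(q)$ and false for $s<s_2(q)$. Beceanu and Goldberg \cite{BG} reached $s=s_2(q)$ for $d=3$ and $6\le q<\infty$. Cho, Lee and Li \cite[Theorem 1.1]{CLL} proved the endpoint estimate in all dimensions for $q\in(2,\infty)\setminus\{q_2\}$. The case $q=q_2$ was recently obtained by An, Li and Wang \cite{ALW} and, independently, by Lee and Zhao \cite{LZ}. The endpoint estimate fails for $q=2$ and $q=\infty$; see \cite[Section 1.1]{CLL}.

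\subsection{Estimate for rough metrics}
We say that a metric on $\R^d$ is \emph{of class $C^\alpha$} if it is bounded, uniformly positive definite and Lipschitz, and
\begin{equation}\label{holder}
|\nabla_xg(x)-\nabla_xg(y)|\le C|x-y|^{\alpha-1}.
\end{equation}
Thus $\alpha=1$ means Lipschitz and $\alpha=2$ means $C^{1,1}$. On a closed smooth manifold we impose these conditions in a finite atlas.

\begin{theorem}\label{thm:max}
Let $d\ge2$ and $1\le\alpha\le2$. Let $M$ be $\R^d$ or a closed manifold, and let $g$ be of class $C^\alpha$. Then \eqref{max} holds with $s=s_\alpha(q)$ for every $q\in(2,\infty)$.
\end{theorem}

With $\alpha=2$, the local in time endpoint estimates of \cite{CLL,ALW,LZ} therefore hold for every $C^{1,1}$ metric. For $\alpha<2$ the critical exponent moves from $q_2$ to $q_\alpha$, and the theorem includes $q=q_\alpha$. In particular, a Lipschitz metric costs no regularity when $q\ge 2(d+2)/(d-1)$. None of the exponents can be improved.

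\begin{proposition}\label{prop:sharp}
For $d\ge2$ and $1\le\alpha\le2$ there is a metric of class $C^\alpha$ on $\R^d$ for which \eqref{max} fails whenever $2<q<\infty$ and $s<s_\alpha(q)$.
\end{proposition}

Strichartz estimates for $C^{1,1}$ metrics are due to Smith \cite{Sm} and Tataru \cite{Ta}. For $\alpha<2$, the estimates of \cite{Ta} and Sobolev embedding in $t$ lead to the condition $s>s_2(q)+\frac{2-\alpha}{(2+\alpha)q}$ when $q\ge q_2$. This misses the endpoint at $q=q_2$, and it misses the threshold $s_\alpha(q)$ itself for $q_2<q<\infty$. The exponent $q_1$ appears in the conjecture of Koch, Smith and Tataru \cite{KST} on spectral clusters for Lipschitz metrics.

\subsection{Time dependent coefficients}
The proof makes no use of invariance under time translation. Let $\Box_g=\partial_t^2-\sum g^{jk}(x,t)\partial_j\partial_k$ on $\R^d\times[0,1]$.

\begin{theorem}\label{thm:time}
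Let $1\le\alpha\le2$. Suppose that $(g^{jk})$ is real, symmetric, bounded, uniformly positive definite and Lipschitz in $(x,t)$, and that it satisfies \eqref{holder} uniformly in $t$. Let $2<q<\infty$ and $s=s_\alpha(q)$. Then every solution $u\in C_tH^1\cap C^1_tL^2$ of $\Box_gu=0$ satisfies
\[
\Big\|\sup_{0<t<1}\big|(1-\Delta)^{\frac{1-s}2}u\big|\Big\|_{L^q(\R^d)}\le C\big(\|u(0)\|_{H^1}+\|\partial_tu(0)\|_{L^2}\big).
\]
\end{theorem}

In both theorems the supremum is taken for the representative that is continuous in $t$ for almost every $x$. The proof provides such a representative.

\subsection{Generalizations}
We sum over frequencies by the following principle, which involves no equation.

\begin{proposition}\label{prop:sum}
Let $s>1/2$ and $2\le p<q<r<\infty$ with $p(1-2/r)=q-2$. Let $u_N(x,t)$, $N=1,2,4,\dots$, be absolutely continuous in $t\in[0,1]$, with $x$ in a $\sigma$-finite measure space. Suppose that, for $l=0,1$,
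\[
\|\partial_t^lu_N\|_{L^\infty_tL^2_x}\le N^lc_N,\qquad \|\partial_t^lu_N\|_{L^p_tL^r_x}\le N^{l+\frac{sq-1}p}c_N.
\]
Then $\big\|\sup_{0<t<1}\sum_NN^{-s}|u_N|\big\|_{L^q_x}\lesssim(\sum_Nc_N^2)^{1/2}$.
\end{proposition}

For instance, let $H\ge0$ be any self-adjoint operator on $L^2$. The single estimate $\|e^{itH}1_{[0,N]}(H)f\|_{L^p_tL^r_x}\lesssim N^{(sq-1)/p}\|f\|_2$, $N\ge1$, then implies $\|\sup_{0<t<1}|e^{itH}f|\|_q\lesssim\|(1+H)^sf\|_2$.

Several ideas below have earlier sources. Strichartz estimates with $p\neq r$ are also the input in \cite{ALW}, where they are combined with temporal frequency localization. Our counting of dyadic intervals is akin to that in \cite{CDDD}. Combining short time dispersion with control of the energy flow over longer times is the strategy of \cite{KST}, and time intervals adapted to an angle are used in \cite{BSS}. The angular decomposition is a variant of those in \cite{TVV,BoG}, and the counting of transversal tubes is in the spirit of \cite{W}. The example for Proposition \ref{prop:sharp} is adapted from \cite{SS,ST}.

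\subsubsection*{Organization of the paper}
Sections \ref{sec:mixed} and \ref{sec:strong} establish the frequency localized estimates. Section \ref{sec:main} proves Proposition \ref{prop:sum} and the two theorems. Section \ref{sec:sharp} contains the example.

\section{Mixed norm estimates for the wave operator}\label{sec:mixed}
In this section and the next, $g$ is as in Theorem \ref{thm:time}. All times lie in $[0,1]$, $D=-i\nabla_x$, and $\|\cdot\|$ denotes the norm of $L^2(\R^d)$ or of an operator on it. We write $L^pL^r=L^p_tL^r_x$ and
\[
n=d-1,\qquad\gamma=\tfrac2\alpha-1\in[0,1],\qquad\beta(p,r)=\tfrac d2-\tfrac dr-\tfrac1p .
\]

\begin{proposition}\label{prop:wave}
Let $2+\frac{2\gamma}n<p\le\infty$, $2\le r<\infty$ and $\frac{2+\gamma}p+\frac nr\le\frac n2$. If $N\ge1$ and $\widehat u(\cdot,t)$ is supported in $\{N/2\le|\xi|\le2N\}$, then
\[
\|u\|_{L^pL^r}+N^{-1}\|\partial_tu\|_{L^pL^r}\lesssim N^{\beta(p,r)}\mathcal E_N(u),
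\]
where $\mathcal E_N(u)=\|u\|_{L^1L^2}+N^{-1}\|\partial_tu\|_{L^1L^2}+N^{-1}\|\Box_gu\|_{L^1L^2}$.
\end{proposition}

For bounded $N$ this follows from Bernstein's inequality, so we assume that $N$ is large.

\subsection{Reduction to a half-wave equation}
Write $b\in S(m)$ if $b(x,\xi)$ is supported in $|\xi|\lesssim N$ and $|\nabla_\xi^lb|\lesssim_l mN^{-l}$ for all $l$. The Weyl quantization of such a symbol is
\begin{equation}\label{weyl}
b^wf(x)=\int k_b(x-\tfrac z2,z)f(x-z)\,dz,\qquad|k_b(x,z)|\lesssim\frac{mN^d}{(1+N|z|)^{d+2}},
\end{equation}
where $k_b$ is the inverse Fourier transform of $b$ in $\xi$. Hence $b^w=O(m)$ on every $L^r$. If $b,\nabla_xb\in S(m)$ and $\tilde b,\nabla_x\tilde b\in S(\tilde m)$, then freezing the first arguments of the kernels gives, on every $L^r$,
\begin{equation}\label{calc}
b^w=b(x,D)+O(m/N),\qquad b^w\tilde b^w=(b\tilde b)^w+O(m\tilde m/N).
\end{equation}

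Let $\zeta\in C_c^\infty(0,\infty)$ be real and equal to $1$ on $[1/C_0,C_0]$, with $C_0$ large. Let $\psi\in C_c^\infty(1/4,4)$ be real and equal to $1$ on $[1/2,2]$. Set
\[
a=\Big(\sum g^{jk}\xi_j\xi_k\Big)^{1/2}\zeta(|\xi|/N),\quad A=a^w,\quad\cL=\partial_t+iA,\quad P=\psi(|D|/N).
\]
The operator $A$ is bounded and self-adjoint. For an interval $I$ let
\[
\|v\|_{X(I)}=\|v\|_{L^\infty(I;L^2)}+\|\cL v\|_{L^1(I;L^2)}.
\]
It is enough to prove, for the pairs in Proposition \ref{prop:wave}, that
\begin{equation}\label{half}
\|Pv\|_{L^pL^r}\lesssim N^{\beta(p,r)}\|v\|_{X([0,1])}.
\end{equation}
To see this, let $v_\pm=N^{-1}(\partial_t\mp iA)u$. By \eqref{calc} and $\partial_tA=O(N)$, both $v_\pm$ and $(\partial_t\pm iA)v_\pm$ are $O(\mathcal E_N(u))$ in $L^1L^2$. Since $A$ commutes with complex conjugation, $v_+$ and $\overline{v_-}$ are $O(\mathcal E_N(u))$ in $X([0,1])$. Thus \eqref{half} controls $N^{-1}\partial_tu$ and $N^{-1}PAu$. Applying $(N\psi(|\xi|/N)/a)^w$ to the latter and using \eqref{calc}, we get $\|u\|_r\lesssim\|N^{-1}PAu\|_r+N^{-1}\|u\|_r$. The last term can be absorbed.

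\subsection{Propagation along rays}
Let $\theta_0=N^{-1/(2+\gamma)}$. For $\theta_0\le\theta\le1$ let $a_\theta$ be the mollification of $a$ in $x$ at scale $(N\theta)^{-1}$, with an even, nonnegative, compactly supported mollifier. Let $A_\theta=a_\theta^w$, and let $U_\theta(t,t')$ be the unitary propagator of $\partial_t+iA_\theta$. By \eqref{holder}, $\nabla_x^ja_\theta\in S(N(N\theta)^{j-\alpha})$ for $j\ge2$, and
\begin{equation}\label{trunc}
\|A-A_\theta\|\lesssim N(N\theta)^{-\alpha}=\theta^{-\gamma}\varepsilon(\theta),\qquad\varepsilon(\theta):=(\theta_0/\theta)^{(2+\gamma)(\alpha-1)}\le1.
\end{equation}

A \emph{ray} of $a_\theta$ is a solution of $\dot x=\nabla_\xi a_\theta$, $\dot\xi=-\nabla_xa_\theta$. We call it \emph{regular} if $N/8\le|\xi(t)|\le8N$ for some $t$. Where $\zeta=1$ we have $|\dot\xi|\le C|\xi|$ with $C$ independent of $C_0$. We fix $C_0$ so that regular rays stay in this region. Write $\omega=\xi/|\xi|$, and let $\delta x,\delta\xi,\delta\omega$ denote differences between two rays.

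\begin{lemma}\label{lem:ray}
Let $\Theta,\tau>0$, and suppose that $\epsilon=\tau(1+\Theta^{-\gamma})$ is sufficiently small. If two regular rays satisfy $|\delta x(t_1)|\le\Theta\tau$ and $|\delta\omega(t_1)|\le\Theta$, then for $|t-t_1|\le\tau$,
\[
|\delta x(t)-\delta x(t_1)|\lesssim\Theta|t-t_1|,\qquad|\delta\omega(t)-\delta\omega(t_1)|\lesssim\epsilon\Theta.
\]
If $|\delta\omega(t_1)|=\Theta$, then also $|\delta x(t)-\delta x(t_1)|\gtrsim\Theta|t-t_1|$.
\end{lemma}

\begin{proof}
By homogeneity and \eqref{holder}, $|\delta\dot x|\lesssim|\delta x|+|\delta\omega|$ and $|\delta\dot\omega|\lesssim|\delta x|^{\alpha-1}+|\delta\omega|$. Since $\tau(\Theta\tau)^{\alpha-1}=(\tau\Theta^{-\gamma})^\alpha\Theta\le\epsilon\Theta$, a continuity argument gives the upper bounds.

For $h(\xi)=(\sum g^{jk}\xi_j\xi_k)^{1/2}$ and unit vectors $\omega,\omega'$,
\[
(\nabla h(\omega)-\nabla h(\omega'))\cdot(\omega-\omega')=(h(\omega)+h(\omega'))(1-\cos\angle_g(\omega,\omega'))\gtrsim|\omega-\omega'|^2.
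\]
This inequality survives mollification in $x$. Hence $\delta\dot x(t)\cdot\delta\omega(t_1)\ge c\Theta^2-C\epsilon\Theta^2$, which gives the lower bound.
\end{proof}

Now take parameters
\begin{equation}\label{param}
\theta_0\le\theta\le\vartheta\le1,\qquad(N\vartheta^2)^{-1}\le\tau\le\vartheta^\gamma,\qquad\mu=N\vartheta,\qquad w=\vartheta\tau.
\end{equation}
They satisfy $N^{-1}\le\mu^{-1}\le w\le\vartheta$ and $w^{\alpha-1}\le\vartheta/\tau$. Given any ray of $a_\theta$, let $Z$ stand for any of the operators $(x_j-x_j(t))/w$ and $(D_j-\xi_j(t))/\mu$. Let $\|f\|_{k,t}$ be the sum of $\|Z_1\cdots Z_lf\|$ over all such products with $0\le l\le k$. Cauchy--Schwarz on the Fourier side gives, for any set $\Gamma$,
\begin{equation}\label{sob}
\Big(1+\frac{|x-x(t)|}w\Big)^k|f(x)|+\Big(1+\frac{\dist(\xi(t),\Gamma)}\mu\Big)^k\|\widehat f\|_{L^1(\Gamma)}\lesssim\mu^{d/2}\|f\|_{k+d,t}.
\end{equation}

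\begin{lemma}\label{lem:loc}
Assume \eqref{param} and $|t-t'|\le\tau$. Then $\|U_\theta(t,t')f\|_{k,t}\lesssim_k\|f\|_{k,t'}$. Moreover, for any two rays, the values of $1+|\delta x|/w+|\delta\xi|/\mu$ at $t$ and $t'$ are comparable.
\end{lemma}

\begin{proof}
The second assertion follows from Gronwall's inequality, since $|\delta\dot x|\lesssim|\delta x|+|\delta\xi|/N$ and $|\delta\dot\xi|\lesssim N|\delta x|^{\alpha-1}+|\delta\xi|$.

For the first, write $(y,\eta)=(x(t),\xi(t))$. Then $[\partial_t+iA_\theta,Z]=b^w-b(y,\eta)$, where $b=w^{-1}\partial_{\xi_j}a_\theta$ or $b=-\mu^{-1}\partial_{x_j}a_\theta$. By \eqref{weyl},
\begin{align*}
(b^w-b(y,\eta))f(x)={}&\int k_b(x-\tfrac z2,z)\,(e^{-iz\cdot D}-e^{-iz\cdot\eta})f(x)\,dz\\
&+f(x)\int\big(k_b(x-\tfrac z2,z)-k_b(y,z)\big)e^{-iz\cdot\eta}\,dz.
\end{align*}
In the two cases the $L^2$ norm of this function is at most a constant times
\begin{gather*}
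w^{-1}\big(N^{-1}\|(D-\eta)f\|+\|(|x-y|+N^{-1})f\|\big),\\
\mu^{-1}\big(\|(D-\eta)f\|+N\|(|x-y|+N^{-1})^{\alpha-1}f\|\big),
\end{gather*}
respectively. Both are $O(\tau^{-1}\|f\|_{1,t})$.

Up to constant factors, the iterated commutators are the components of $\mu^{-j}w^{-l}(\nabla_x^j\nabla_\xi^la_\theta)^w$ with $j+l\ge2$. For $j=0$, $j=1$ and $j\ge2$ their norms are at most a constant times
\[
(Nw^2)^{-1},\qquad(\mu w)^{-1},\qquad N\mu^{-\alpha}\le\vartheta^{-1}w^{\alpha-1},
\]
respectively. Each of these is at most $\tau^{-1}$.

Thus $v=U_\theta(t,t')f$ satisfies $\|(\partial_t+iA_\theta)Z_1\cdots Z_lv\|\lesssim\tau^{-1}\|v\|_{k,t}$ for $l\le k$. These quantities are finite because $A_\theta$ is bounded for the norms $\|\cdot\|_{k,t}$. The energy inequality and Gronwall's inequality finish the proof.
\end{proof}

\subsection{A Strichartz estimate with bounded remainder}
On intervals longer than $\theta_0^\gamma$ the usual Strichartz estimates can fail. They remain true for the large values of the solution.

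\begin{lemma}\label{lem:two}
Let $2<p,r<\infty$ with $\frac2p+\frac nr=\frac n2$, and put $S=N^{\beta(p,r)}$. Let $0<\theta\le1$ and let $J$ be an interval with $|J|\le\theta^\gamma$. Then $Pv=v_1+v_2$ on $\R^d\times J$, where
\[
\|v_1\|_{L^p(J;L^r)}\lesssim S\|v\|_{X(J)},\qquad\|v_2\|_{L^\infty}\lesssim N^{d/2}\theta^{n/2}\|v\|_{X(J)}.
\]
If $\theta\le\theta_0$, we may take $v_2=0$.
\end{lemma}

\begin{proof}
The case $\theta<\theta_0$ follows from the case $\theta=\theta_0$, so let $\theta\ge\theta_0$. After a bounded subdivision, $|J|\le c\theta^\gamma$ with $c$ small. We claim that for $t,t'\in J$ and $\tau=|t-t'|$,
\begin{equation}\label{disp}
\|PU_\theta(t,t')P\|_{L^1\to L^\infty}\lesssim N^d\vartheta^n,\qquad\vartheta=\max\{\theta,(N\tau)^{-1/2}\}.
\end{equation}
For $\tau\le1/N$ this is Bernstein's inequality. Otherwise \eqref{param} holds. Choose a maximal $\mu$-separated set $\{\xi_j\}$ in $\{N/4\le|\xi|\le4N\}$. A corresponding smooth partition of unity splits the kernel of $P$, centered at $y$, into pieces $f_j$. They satisfy $\|f_j\|_{k,t'}\lesssim\mu^{d/2}$ relative to the ray through $(y,\xi_j)$ at time $t'$. Let $y_j$ be the position of this ray at time $t$. Lemma \ref{lem:loc} and \eqref{sob} give
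\[
\sum_j|U_\theta(t,t')f_j(x)|\lesssim\mu^d\sum_j(1+|x-y_j|/w)^{-d-1}.
\]
If $|y_j-y_{j'}|\le2w$, Lemma \ref{lem:ray} shows that the directions of $\xi_j$ and $\xi_{j'}$ differ by $O(\vartheta)$. So a ball of radius $w$ contains $O(1/\vartheta)$ of the points $y_j$. As $\mu^d/\vartheta=N^d\vartheta^n$, this proves \eqref{disp}.

Let $Tf=PU_\theta(t,t_0)f$, where $t_0$ is the left endpoint of $J$. Expand $\|T^*G\|^2$ as an integral in $(t,t')$. Where $|t-t'|\le(N\theta^2)^{-1}$, interpolation between \eqref{disp} and unitarity gives the $L^{r'}\to L^r$ bound $S^2|t-t'|^{-2/p}$, and we apply the Hardy--Littlewood--Sobolev inequality. Elsewhere \eqref{disp} holds with $\vartheta=\theta$. Hence
\[
\|T^*G\|\lesssim S\|G\|_{L^{p'}L^{r'}}+N^{d/2}\theta^{n/2}\|G\|_{L^1L^1}.
\]
For $\theta=\theta_0$ the last term is absent, since $\theta_0^\gamma=(N\theta_0^2)^{-1}$.

By \eqref{trunc}, $\|(\partial_t+iA_\theta)v\|_{L^1(J;L^2)}\lesssim\|v\|_{X(J)}$. Use Duhamel's formula and apply the last display to $G$ and to $1_{t>t'}G$. This bounds $|\langle Pv,G\rangle|$ by $C\|v\|_{X(J)}$ times the right side of that display. The Hahn--Banach theorem gives the decomposition.
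\end{proof}

If $\alpha=2$, then $\gamma=0$, and \eqref{half} follows from Lemma \ref{lem:two} and Bernstein's inequality.

\section{Proof of Proposition \ref{prop:wave} for $\alpha<2$}\label{sec:strong}
Fix $2<p<r<\infty$ with $\frac2p+\frac nr=\frac n2$. Put
\[
S=N^{\beta(p,r)},\qquad\rho=p/r<1,\qquad\tilde p=p+2\gamma/n,\qquad\tilde r=\tilde p/\rho.
\]
As $(p,r)$ varies, $(\tilde p,\tilde r)$ runs through the pairs of Proposition \ref{prop:wave} with $\frac{2+\gamma}{\tilde p}+\frac n{\tilde r}=\frac n2$ and $\tilde p<\tilde r$. We prove \eqref{half} for these pairs. The others follow by interpolation with $(\infty,2)$ and Bernstein's inequality. By Duhamel's formula we may assume that $\cL v=0$ and $\|v(t)\|=1$.

The numbers $\theta,\Theta\le1$ will be dyadic. Let $\lambda_\theta=C_*N^{d/2}\theta^{n/2}$, where $C_*$ is chosen larger than finitely many constants below that do not depend on it. For $E\subset\R^d\times[0,1]$ with slices $E_t$, set
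\[
[E]_\theta=\theta^\gamma(\lambda_\theta/S)^p\int_0^1|E_t|^\rho\,dt.
\]
This is countably subadditive in $E$. We shall prove that, for a suitable $C$,
\begin{equation}\label{goal}
\sum_\theta\big[\{|Pv|>C\lambda_\theta\}\big]_\theta\lesssim1.
\end{equation}
Since $\rho<1$ and $|Pv|\lesssim N^{d/2}$, this yields the required bound
\[
\|Pv\|_{L^{\tilde p}L^{\tilde r}}^{\tilde p}\lesssim\sum_\theta\lambda_\theta^{\tilde p}\int_0^1|\{x:|Pv|>C\lambda_\theta\}|^\rho dt\lesssim N^{d\gamma/n}S^p=N^{\tilde p\beta(\tilde p,\tilde r)}.
\]
Lemma \ref{lem:two} already bounds each term in \eqref{goal}. The task is to sum them without a logarithmic loss.

\subsection{An angular decomposition}
Fix $K=100\cdot4^d$ and an integer $k\ge d+2n/\gamma$. Let $\Sigma_\Theta$ be a maximal $\Theta$-separated subset of $\mathbb S^{d-1}$. Let $\{\varphi_\sigma\}_{\sigma\in\Sigma_\Theta}$ be a standard smooth partition of unity, with $\varphi_\sigma$ supported in $|\omega-\sigma|\le2\Theta$. Define
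\begin{gather*}
P_\sigma=\varphi_\sigma(D/|D|)P,\qquad\Phi_\sigma(y)=N^d\Theta^n(1+N|y\cdot\sigma|+N\Theta|y|)^{-k-d-1},\\
f_\sigma^*=\Phi_\sigma*|P_\sigma f|,\qquad M_\Theta f=\max_{\sigma\in\Sigma_\Theta}f_\sigma^*,\qquad\mathfrak B_\Theta f=\max_{\sigma\sim\sigma'}\min(f_\sigma^*,f_{\sigma'}^*).
\end{gather*}
Here $\sigma\sim\sigma'$ means that $\sigma,\sigma'\in\Sigma_\Theta$ and $K\Theta\le|\sigma-\sigma'|\le10K\Theta$. An empty maximum is $0$. By Bernstein's inequality,
\begin{equation}\label{bern}
M_\Theta f\lesssim N^{d/2}\Theta^{n/2}\|f\|.
\end{equation}

Let $\tilde P$ be a wider annular cutoff with $\tilde PP=P$. Then $M_\Theta=\tilde M_\Theta P$, where $\tilde M_\Theta$ is defined with $\tilde P$ in place of $P$. The operator $\tilde M_\Theta$ is uniformly bounded on $L^2$ by Plancherel's theorem and on $L^\infty$ by kernel bounds, hence on $L^r$. So Lemma \ref{lem:two} and Chebyshev's inequality give
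\begin{equation}\label{level}
\big[\{t\in J,\ M_\Theta u>\lambda_\theta/2\}\big]_\theta\lesssim\theta^\gamma\|u\|_{X(J)}^p\quad\text{if }|J|\le\theta^\gamma\text{ and }\|u\|_{X(J)}\lesssim1.
\end{equation}

We next show that
\begin{equation}\label{broad}
|Pf|\lesssim\sum_\Theta\mathfrak B_\Theta f.
\end{equation}
Fix $x$, and let $m_{-1}=1$ on the sphere. Given $m_{j-1}\not\equiv0$, consider those $\sigma\in\Sigma_{2^{-j}}$ with $m_{j-1}\varphi_\sigma\not\equiv0$. Among them choose $\sigma_j$ maximizing $f_\sigma^*(x)$, and put
\[
m_j=m_{j-1}\sum_{\sigma\in\Sigma_{2^{-j}},\ |\sigma-\sigma_j|<K2^{-j}}\varphi_\sigma.
\]
If $m_j\equiv0$, we stop. The function $m_j$ is supported within $(K+2)2^{-j}$ of $\sigma_j$. Its factors take values in $[0,1]$ and are adapted to the scales $1,2^{-1},\dots,2^{-j}$. The Leibniz rule and geometric summation therefore give $|\nabla^lm_j|\lesssim_l2^{jl}$.

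Now $(m_{j-1}-m_j)(D/|D|)Pf$ is a sum of $O(1)$ terms $m_{j-1}(D/|D|)P_\sigma f$ with $\sigma\sim\sigma_j$. Each is the convolution of $P_\sigma f$ with a kernel bounded by $C\Phi_\sigma$. At $x$ it is thus at most $Cf_\sigma^*(x)\le C\mathfrak B_{2^{-j}}f(x)$. Since $m_j(D/|D|)Pf(x)\to0$, this proves \eqref{broad}.

\begin{proposition}\label{prop:broad}
For dyadic $R\ge1$ let $E(\Theta,R)=\{\mathfrak B_\Theta v>\lambda_{\Theta/R}\}$. There is $c>0$ such that $\sum_\Theta[E(\Theta,R)]_{\Theta/R}\lesssim R^{-c}$.
\end{proposition}

This implies \eqref{goal}. Indeed, for $\delta>0$ and $C=C(\delta)$, \eqref{bern} and \eqref{broad} give
\[
\{|Pv|>C\lambda_\theta\}\subset\bigcup_{l\ge0,\ 2^l\theta\le1}E(2^l\theta,2^{l+\lfloor\delta l\rfloor}).
\]
So the left side of \eqref{goal} is $\lesssim\sum_l2^{(\gamma+np/2)\delta l-cl}$, which is finite for small $\delta$.

We turn to the proof of Proposition \ref{prop:broad}. By \eqref{bern}, $E(\Theta,R)$ is empty unless $R^{n/2}\gtrsim C_*$. We may therefore assume that $R$ is as large as we please. Set
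\[
\theta=\Theta/R,\quad L=R^{\gamma/4},\quad\vartheta=\Theta/L^2,\quad\tau=\vartheta^\gamma,\quad\mu=N\vartheta,\quad w=\vartheta\tau.
\]
Then
\begin{equation}\label{rel}
\theta\le R^{-1/2}\vartheta,\qquad\theta^\gamma\le\tau/L^2,\qquad\Theta\tau=L^2w,\qquad\tau\Theta^{-\gamma}=L^{-2\gamma}.
\end{equation}
The slices of $E(\Theta,R)$ have measure $O(\lambda_\theta^{-2})$, and $S^p=N^{2d/n-1}$. This gives $[E(\Theta,R)]_\theta\lesssim(\theta/\theta_0)^{2+\gamma}$. So the terms with $\vartheta<\theta_0$ contribute $O(R^{-1})$. From now on we keep only those $\Theta$ with $\vartheta\ge\theta_0$.

Divide $[0,1]$ into equal intervals $I$ with $\tau/2\le|I|\le\tau$. Divide each $I$ into equal intervals $J$ with $\theta^\gamma/2\le|J|\le\theta^\gamma$. Define
\[
Y_\Theta(t)=|I|^{-1}\big[E(\Theta,R)\cap(\R^d\times I)\big]_\theta,\qquad t\in I.
\]
Fix $1<\kappa<p/2$. Since $[E(\Theta,R)]_\theta=\int_0^1Y_\Theta$, it suffices to prove, for some $c'>0$,
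\begin{gather}
Y_\Theta(t)\lesssim L^{-c'},\label{gain}\\
\int_0^1\sum_\Theta Y_\Theta(t)^{2\kappa/p}\,dt\lesssim1.\label{pack}
\end{gather}

\subsection{A decomposition in phase space}
Fix $\Theta$, $I$ and any $t_0\in I$. Let $W:L^2(\R^d)\to L^2(\R^{2d})$ be the isometric windowed Fourier transform with a Gaussian window of width $\theta_0^{1+\gamma}=(N\theta_0)^{-1}$. It does not depend on $\Theta$.

Tile $\R^{2d}$ by boxes $B$, each the product of a cube of side $w$ and a cube of side $\mu$. Let $(x_B(t),\xi_B(t))$ be the ray of $a_\vartheta$ through the center of $B$ at time $t_0$, and let $\omega_B=\xi_B/|\xi_B|$. The width of the window lies between $1/\mu$ and $w$, and synthesis with any Schwartz window is bounded on $L^2$. Hence $\|W^*1_BF\|_{l,t_0}\lesssim_l\|1_BF\|_2$ relative to this ray. Set
\begin{gather*}
h(t)=U_\vartheta(t_0,t)v(t),\qquad v_B(t)=U_\vartheta(t,t_0)W^*1_BWh(t),\\
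\nu=|Wv(t_0)|^2dx\,d\xi,\qquad e_B=\nu(B)+|I|\int_I\|1_BWh'(t)\|_2^2\,dt.
\end{gather*}
Then $v=\sum_Bv_B$. For a collection $\cC$ of boxes write $v_\cC=\sum_{B\in\cC}v_B$ and $e(\cC)=\sum_{B\in\cC}e_B$. By \eqref{trunc}, $|I|\|h'\|\lesssim\varepsilon(\vartheta)$. Using \eqref{trunc} again and Lemma \ref{lem:loc}, we obtain for $t\in I$
\begin{equation}\label{pieces}
\sum_B(e_B-\nu(B))\lesssim\varepsilon(\vartheta)^2,\quad\|v_\cC\|_{X(I)}^2\lesssim e(\cC)\lesssim1,\quad\|v_B(t)\|_{l,t}^2\lesssim_le_B.
\end{equation}

Fix $x$, $t\in I$ and $\sigma\in\Sigma_\Theta$. Let $\Gamma_\sigma$ be the support of the symbol of $P_\sigma$, and put
\[
d_B=1+\frac{|x-x_B(t)|}w+\frac{\dist(\xi_B(t),\Gamma_\sigma)}\mu,\qquad\mathcal N(x,t,\sigma)=\{B:d_B\le L\}.
\]
Since $N\Theta w\ge1$, \eqref{sob} and \eqref{pieces} give $(v_B)_\sigma^*(x,t)\lesssim\mu^{d/2}e_B^{1/2}d_B^{-k}$. By the second part of Lemma \ref{lem:loc}, a unit ball contains $O(1)$ of the points $(x_B(t)/w,\xi_B(t)/\mu)$. So $O(\ell^{2d}N^d\Theta^n\mu^{-d})$ boxes have $d_B\le\ell$. By Cauchy--Schwarz and the choice of $k$,
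\[
\sum_{d_B>L}(v_B)_\sigma^*(x,t)\lesssim N^{d/2}\Theta^{n/2}L^{d-k}\le N^{d/2}\theta^{n/2}.
\]
Consequently,
\begin{equation}\label{near}
v_\sigma^*(x,t)>\lambda_\theta\ \text{ and }\ \mathcal N(x,t,\sigma)\subset\cC\quad\Longrightarrow\quad M_\Theta v_\cC(x,t)>\lambda_\theta/2.
\end{equation}

Let $t_J$ be the left endpoint of $J\subset I$. Let $Q$ run over the balls of radius $4Lw$ centered on a maximal $Lw$-separated subset of $\R^d$. Let $\mathfrak c,\mathfrak c'$ run over the caps of radius $8\Theta$ centered on $\Sigma_\Theta$ such that $K\Theta/2\le|\omega-\omega'|\le11K\Theta$ on $\mathfrak c\times\mathfrak c'$. Each triple $(Q,\mathfrak c,\mathfrak c')$ defines a \emph{$J$-pair} $(\cC,\cC')$. Here $\cC$ consists of the boxes with regular rays and $(x_B,\omega_B)(t_J)\in Q\times\mathfrak c$, and $\cC'$ is defined likewise with $\mathfrak c'$. For fixed $J$, each box occurs in $O(1)$ pairs.

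Suppose $(x,t)\in E(\Theta,R)$ with $t\in J$. Choose $\sigma\sim\sigma'$ with $v^*_\sigma,v^*_{\sigma'}>\lambda_\theta$ at $(x,t)$. The sets $\mathcal N(x,t,\sigma)$ and $\mathcal N(x,t,\sigma')$ are nonempty by \eqref{near}. Their rays are regular. At time $t$ they lie within $Lw$ of $x$, with directions within $3\Theta$ of $\sigma$ and $\sigma'$ respectively. By Lemma \ref{lem:ray} and \eqref{rel}, between $t$ and $t_J$ their relative positions change by $O(w)$ and their relative directions by at most $\Theta$. So the two sets are contained in the two halves of a $J$-pair. Now \eqref{near}, \eqref{level} and \eqref{pieces} yield
\begin{equation}\label{cells}
Y_\Theta(t_0)\lesssim\Avg_{J\subset I}\sum_{J\text{-pairs}}\mathfrak m^{p/2},\qquad\mathfrak m=\min(e(\cC),e(\cC')).
\end{equation}

\subsection{Proof of \eqref{gain}}
Suppose that $B$ and $B'$ belong to opposite halves of a $J$-pair. At time $t_J$ their rays satisfy $|\delta x|\le8Lw\le\Theta\tau$ and $|\delta\omega|\ge\Theta$. If the same happens for $J'$, the lower bound in Lemma \ref{lem:ray} gives $|t_J-t_{J'}|\lesssim Lw/\Theta=\tau/L$. As $|J|\le\tau/L^2$, it happens for a proportion $O(1/L)$ of the intervals $J\subset I$. Therefore
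\[
\Avg_J\sum_{J\text{-pairs}}\mathfrak m^2\lesssim L^{-1}\sum_{B,B'}e_Be_{B'}\lesssim L^{-1}.
\]
Also $\sum_{J\text{-pairs}}\mathfrak m\lesssim1$ for each $J$. H\"older's inequality and \eqref{cells} give \eqref{gain} with $c'=\min(1,p/2-1)$.

\subsection{Proof of \eqref{pack} for $\alpha>1$}
Equip $\R^d\times(\R^d\setminus\{0\})$ with the pseudometric $\varrho=|x-x'|^{\alpha/2}+|\omega-\omega'|$. Let $G_i$ be countably many nonempty Borel sets of diameter $O(\Theta_i)$, where $\Theta_i\le1$ is dyadic. A set $\mathcal I$ of indices is a \emph{$C$-chain} if some point $z$ satisfies $\varrho(z,G_i)\le C\Theta_i$ for all $i\in\mathcal I$.

\begin{lemma}\label{lem:tree}
Let $\nu$ be a measure of mass $O(1)$, and let $\kappa>1$.
\begin{enumerate}
\item[(i)] Suppose $c_i\ge0$ and $\sum_{i\in\mathcal I}c_i\lesssim_C\nu(\bigcup_{i\in\mathcal I}G_i)$ for every $C$ and every $C$-chain. Then $\sum_ic_i^\kappa\lesssim1$.
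\item[(ii)] Suppose $G_i=G_i'\cup G_i''$ with $\varrho(G_i',G_i'')\ge\Theta_i$, and that the $G_i$ of any one scale have uniformly bounded overlap. Then $\sum_i\min(\nu(G_i'),\nu(G_i''))^\kappa\lesssim1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume that the family is finite. Use the two nested grids $2^{-j}([0,1)+m+(-1)^j\epsilon)$, $\epsilon\in\{0,1/3\}$, in each coordinate of $(x,\omega)\in\R^{2d}$. Form products with generation $j$ in $\omega$ and generation $\lfloor2j/\alpha\rfloor$ in $x$. This gives $4^d$ nested grids, and each $G_i$ lies in a cell $T_i$ of one of them with diameter $O(\Theta_i)$. We treat one grid at a time.

Consider the indices with $2^{-l-1}<\nu(T_i)\le2^{-l}$, and a maximal cell $T$ among these $T_i$. No two of those contained in $T$ are disjoint. So they are nested, and their indices form an $O(1)$-chain. The sum of the corresponding $c_i$ is $O(\nu(T))$. The maximal cells are disjoint, so $\sum c_i\lesssim1$ for fixed $l$. Since also $c_i\lesssim\nu(T_i)$, we get $\sum_ic_i^\kappa\lesssim\sum_{l\ge-C}2^{-l(\kappa-1)}\lesssim1$.

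(ii) Given a $C$-chain with point $z$, choose for each $i$ one of $G_i',G_i''$ whose distance from $z$ is at least $\Theta_i/2$. All its points are at distance $\sim\Theta_i$ from $z$. So the chosen sets have bounded overlap, and (i) applies.
\end{proof}

Fix $t_0$, and let $\nu=|Wv(t_0)|^2dx\,d\xi$. For each $\Theta$ take the interval $I\ni t_0$, and then the $J\subset I$ for which the sum in \eqref{cells} is largest. For a $J$-pair with nonempty halves let $G'$ and $G''$ be the unions of the boxes in $\cC$ and $\cC'$.

Apply Lemma \ref{lem:ray} between $t_J$ and $t_0$. It shows that $G'\cup G''$ has diameter $O(\Theta\tau)=O(\Theta^{2/\alpha})$ in $x$ and $O(\Theta)$ in $\omega$, and that $\varrho(G',G'')\ge\Theta$. By \eqref{cells} and \eqref{pieces},
\[
Y_\Theta(t_0)^{2\kappa/p}\lesssim\sum_{J\text{-pairs}}\min(\nu(G'),\nu(G''))^\kappa+\varepsilon(\vartheta)^{2\kappa}.
\]
The first terms sum over $\Theta$ to $O(1)$ by Lemma \ref{lem:tree}(ii). The last terms do so because $\alpha>1$ and $\vartheta\ge\theta_0$. This proves \eqref{pack}.

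\subsection{Proof of \eqref{pack} for $\alpha=1$}
Here $\varepsilon(\vartheta)=1$, so the exchange of energy between directions has to be estimated more carefully. Now $\gamma=1$ and $|I|\le\Theta R^{-1/2}$. Let $u=\tilde Pv$. By \eqref{calc}, $\|u\|+\|\cL u\|\lesssim1$.

Choose a smooth $\chi$ with $1_{[0,2]}\le\chi\le1_{[0,3]}$ on $[0,\infty)$. For $\sigma\in\Sigma_\Theta$ and $0\le l\le d$, let $\chi_\sigma^l$ be the Fourier multiplier $\chi(|\omega-\sigma|/(4^l\Theta))$, times a fixed annular cutoff at scale $N$ that equals $1$ on the support of the symbol of $\tilde P$.

\begin{lemma}\label{lem:carl}
Let $b$ be bounded with $|\nabla b|\le1$, let $f=\tilde Pf_0$ with $\|f_0\|\le1$, and let $0\le l<d$. Then
\[
\sum_\Theta\sum_{\sigma\in\Sigma_\Theta}\big(N\Theta\|\chi_\sigma^l\,b\,(1-\chi_\sigma^{l+1})f\|\big)^{2\kappa}\lesssim1.
\]
\end{lemma}

\begin{proof}
We regard the scale $\Theta$ as part of the index $\sigma$. Let $\Pi_\sigma$ be the orthogonal projection onto the frequencies with $|\omega-\sigma|\le3\cdot4^l\Theta$ in the support of the annular cutoff. For $\Theta<1$ choose a parent $\hat\sigma\in\Sigma_{2\Theta}$ with $|\hat\sigma-\sigma|\le2\Theta$. Then $\Pi_\sigma\le\Pi_{\hat\sigma}$. The symbol of $\Psi_\sigma=\chi_{\hat\sigma}^{l+1}-\chi_\sigma^{l+1}$ is supported where $8\cdot4^l\Theta\le|\omega-\sigma|\le26\cdot4^l\Theta$.

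We have $(1-\chi_\sigma^{l+1})f=\sum_{j\ge0}\Psi_{\sigma^{(j)}}f$, where $\sigma^{(j)}$ is the $j$th ancestor and only scales less than $1$ occur. For fixed $j$, the $\Pi_\sigma$ with a given $\sigma^{(j)}$ have bounded overlap, and the ratio of the scales is $2^{-j}$. By Minkowski's inequality it is therefore enough to show that
\[
\sum_\sigma c_\sigma^\kappa\lesssim1,\qquad c_\sigma=(N\Theta)^2\|\Pi_\sigma b\Psi_\sigma f\|^2.
\]
We apply Lemma \ref{lem:tree}(i) in the fiber $x=0$, with $\nu=|\widehat f|^2d\xi$ and $G_\sigma=\{|\omega-\sigma|\le26\cdot4^l\Theta\}$. The number $c_\sigma$ depends only on $\widehat f|_{G_\sigma}$. So it suffices to prove $\sum_{\sigma\in\mathcal I}c_\sigma\lesssim\|f\|^2$ for every chain $\mathcal I$ and every $f\in L^2$.

After a rotation, $|\sigma-e_1|\lesssim\Theta$ on the chain, which thus has $O(1)$ members at each scale. Write $\xi=(\xi_1,\xi')$. If $\xi$ and $\eta$ lie in the supports of the symbols of $\Pi_\sigma$ and $\Psi_\sigma$, then
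\[
|\xi'-\eta'|+\Theta|\xi_1-\eta_1|\gtrsim N\Theta.
\]
This is clear if $|\xi-\eta|\gtrsim N$. Otherwise it holds because the directions of $\xi$ and $\eta$ differ by at least $\Theta$, while $|\partial_1\omega|\lesssim\Theta/N$ and $|\nabla'\omega|\lesssim1/N$ on the segment joining them.

Let $S^1_m$ and $S'_m$ be smooth cutoffs to $|\xi_1|\le m$ and $|\xi'|\le m$. Take $m=cN\Theta$ with $c$ small. Then $S^1_{cN}S'_mb$ does not contribute to $\Pi_\sigma b\Psi_\sigma f$. Since $S'_m(b-S^1_{cN}b)=O(1/N)$,
\[
c_\sigma\lesssim\Theta^2\|f\|^2+\int m^2|b-S'_mb|^2|\Psi_\sigma f|^2dx.
\]
For fixed $x_1$, the function $m(b-S'_mb)$ is the convolution of the bounded function $\nabla'b$ with $m^n\phi(m\,\cdot)$. Here $\phi$ is integrable and rapidly decreasing at infinity, and $\sum_m|\widehat\phi(\xi'/m)|^2\lesssim1$. By Plancherel's theorem and localization,
\[
\sum_{m\ge1/\ell}\int_Qm^2|b-S'_mb|^2dx'\lesssim|Q|
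\]
for each cube $Q\subset\R^n$ of side $\ell$.

The kernel of $\Psi_\sigma$ is $O(Nm^n(1+N|y_1|+m|y'|)^{-2d})$. Hence $|\Psi_\sigma f(x_1,y')|\lesssim\mathcal M'\mathcal M_1f(x_1,x')$ for $|x'-y'|\le1/m$, where $\mathcal M_1$ and $\mathcal M'$ are the Hardy--Littlewood operators in $x_1$ and $x'$. Carleson's inequality \cite[Chapter II]{St} in $x'$ now gives $\sum_{\mathcal I}c_\sigma\lesssim\|f\|^2+\|\mathcal M'\mathcal M_1f\|^2\lesssim\|f\|^2$.
\end{proof}

Set
\[
\epsilon_\sigma(t)=\Theta\sum_{l<d}\big(\|\chi_\sigma^l\cL u\|+\|\chi_\sigma^lA(1-\chi_\sigma^{l+1})u\|\big).
\]
By \eqref{weyl}, $A$ is an integral of translations followed by multiplications by Lipschitz functions. Their Lipschitz constants have integral $O(N)$. Lemma \ref{lem:carl} and Minkowski's inequality thus give
\begin{equation}\label{errors}
\sum_\Theta\sum_{\sigma\in\Sigma_\Theta}\epsilon_\sigma(t)^{2\kappa}\lesssim1.
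\end{equation}
The same representation shows that $\|[A,\chi_\sigma^l]\|\lesssim1/\Theta$, since the kernel of $\chi_\sigma^l$ has first absolute moment $O(1/(N\Theta))$.

Fix $t_0\in I$, and put $y_\sigma^l=\|\chi_\sigma^lu\|_{X(I)}\lesssim1$. The identity
\[
\cL\chi_\sigma^lu=\chi_\sigma^l\cL u+i[A,\chi_\sigma^l]\chi_\sigma^{l+1}u-i\chi_\sigma^lA(1-\chi_\sigma^{l+1})u
\]
gives $y_\sigma^l\lesssim\|\chi_\sigma^lu(t_0)\|+|I|^{-1}\int_I\epsilon_\sigma+R^{-1/2}y_\sigma^{l+1}$ for $l<d$. Let $\nu=|\widehat u(t_0)|^2d\xi$ and $G_\sigma=\{|\omega-\sigma|\le4^d\Theta\}$. After $d$ iterations,
\[
y_\sigma^0\lesssim\nu(G_\sigma)^{1/2}+|I|^{-1}\int_I\epsilon_\sigma+R^{-d/2}.
\]
Note that $v_\sigma^*=(\chi_\sigma^0u)_\sigma^*$. If this exceeds $\lambda_\theta$ somewhere on $\R^d\times I$, then $y_\sigma^0\ge R^{-n/2}$ by \eqref{bern}. In that case the term $R^{-d/2}$ can be absorbed, because $d>n$ and $R$ is large.

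By \eqref{level}, $Y_\Theta(t_0)\lesssim\sum\min(y_\sigma^0,y_{\sigma'}^0)^p$, where the sum is over pairs $\sigma\sim\sigma'$ of such indices. Hence
\[
Y_\Theta(t_0)^{2\kappa/p}\lesssim\sum_{\sigma\sim\sigma'}\min(\nu(G_\sigma),\nu(G_{\sigma'}))^\kappa+|I|^{-1}\int_I\sum_{\sigma\in\Sigma_\Theta}\epsilon_\sigma^{2\kappa}.
\]
Sum over $\Theta$ and integrate in $t_0$. Lemma \ref{lem:tree}(ii), which applies by the choice of $K$, and \eqref{errors} give \eqref{pack}. This completes the proofs of Propositions \ref{prop:broad} and \ref{prop:wave}.

\section{Proof of Theorems \ref{thm:max} and \ref{thm:time}}\label{sec:main}

\subsection{Proof of Proposition \ref{prop:sum}}
For a dyadic interval $I\subset[0,1)$ of length $1/N$ let
\[
F_I=N^{-s}\sup_{t\in I}|u_N|\le N^{-s}\int_I(N|u_N|+|\partial_tu_N|)\,dt.
\]
Normalize so that $(\sum c_N^2)^{1/2}=1/2$. As $p\ge2$, the hypotheses and the inequalities of Minkowski and H\"older give
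\begin{equation}\label{FI}
\|F_I\|_2\le|I|^s,\qquad\sum_I|I|^{s(q-p)}\|F_I\|_r^p\le1.
\end{equation}
For $h\in2^{\mathbb Z}$ let $A_{I,h}=\{h<F_I\le2h\}$. For dyadic $m\le1$ let $\mathcal D_{m,h}$ be the family of intervals with
\[
\tfrac m2|I|^{2s}<h^2|A_{I,h}|\le m|I|^{2s}.
\]
By \eqref{FI}, these families account for all $A_{I,h}$ of positive measure. With $\rho=p/r$ we have $q-p=2(1-\rho)$. So for $I\in\mathcal D_{m,h}$,
\[
h^q|A_{I,h}|=(h^r|A_{I,h}|)^\rho(h^2|A_{I,h}|)^{1-\rho}\le m^{1-\rho}|I|^{s(q-p)}\|F_I\|_r^p.
\]
For fixed $I$ and $m$ the left side is comparable to $m|I|^{2s}h^{q-2}$. Its sum over the admissible $h$ is thus comparable to its largest term, and \eqref{FI} gives
\begin{equation}\label{msum}
\sum_h\sum_{I\in\mathcal D_{m,h}}h^q|A_{I,h}|\lesssim m^{1-\rho}.
\end{equation}

Let $O_{m,h,j}$ be the union of the $A_{I,h}$ over those $I\in\mathcal D_{m,h}$ that have exactly $j$ strict ancestors in $\mathcal D_{m,h}$. These intervals are disjoint. Each lies in a maximal $I_0\in\mathcal D_{m,h}$ and has length at most $2^{-j}|I_0|$. Since $|A_{I,h}|\sim mh^{-2}|I|^{2s}$ and $2s>1$,
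\[
|O_{m,h,j}|\lesssim2^{-j(2s-1)}\sum_{I_0\in\mathcal D_{m,h}}|A_{I_0,h}|.
\]
Disjointness also gives $\sup_t\sum_{I\ni t}F_I\le2\sum_{m,j}\sum_hh1_{O_{m,h,j}}$ almost everywhere. The sum in $h$ is lacunary, so \eqref{msum} yields
\[
\Big\|\sum_hh1_{O_{m,h,j}}\Big\|_q^q\lesssim\sum_hh^q|O_{m,h,j}|\lesssim2^{-j(2s-1)}m^{1-\rho}.
\]
Taking $q$th roots and summing over $m$ and $j$ proves the proposition. \qed

\subsection{Proof of Theorem \ref{thm:time}}
Let $s=s_\alpha(q)$, which exceeds $1/2$. Take $r>q$ close to $q$, and define $p\in(2,q)$ by $p(1-2/r)=q-2$. We claim that, for $u$ as in Proposition \ref{prop:wave},
\begin{equation}\label{input}
\|u\|_{L^pL^r}+N^{-1}\|\partial_tu\|_{L^pL^r}\lesssim N^{(sq-1)/p}\mathcal E_N(u).
\end{equation}
Note that $q_\alpha=2+2(2+\gamma)/n$. If $q\ge q_\alpha$, Proposition \ref{prop:wave} applies to $(p,r)$, and $p\beta(p,r)=sq-1$. If $q<q_\alpha$, take $r<q_\alpha$ and define $p_1>q_\alpha$ by $\frac{2+\gamma}{p_1}+\frac nr=\frac n2$. Then
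\[
p\beta(p_1,r)=\frac{q-2}2\Big(d-\frac n{2+\gamma}\Big)=sq-1,
\]
and \eqref{input} follows from H\"older's inequality in $t$.

Now let $u$ be as in Theorem \ref{thm:time}. The part of $u$ with $|\xi|\lesssim1$ is handled by Bernstein's inequality and the fundamental theorem of calculus. The rest of $(1-\Delta)^{(1-s)/2}u$ is $\sum_NN^{-s}u_N$. Here $u_N=Nm_N(D)u$, with normalized bump functions $m_N$ on $\{N/2\le|\xi|\le2N\}$. We have
\[
N^{-1}\Box_gu_N=\sum_{j,k}[m_N(D),g^{jk}]\partial_j\partial_ku.
\]
The Coifman--Meyer theorem \cite{CM} states that $[m(D),b]\partial_j$ is bounded on $L^2$ when $b$ is Lipschitz and $|\nabla^lm|\lesssim_l(1+|\xi|)^{-l}$. Apply it to $m=\sum\pm m_N$ and average over the signs. Together with Minkowski's inequality and the energy inequality, this gives
\[
\Big(\sum_N\mathcal E_N(u_N)^2\Big)^{1/2}\lesssim\|u\|_{L^1H^1}+\|\partial_tu\|_{L^1L^2}\lesssim\|u(0)\|_{H^1}+\|\partial_tu(0)\|_{L^2}.
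\]
By \eqref{input} and the case $(\infty,2)$ of Proposition \ref{prop:wave}, Proposition \ref{prop:sum} applies with $c_N=C\mathcal E_N(u_N)$. Applied to the tails of the series, it also shows that the series converges uniformly in $t$ for almost every $x$. \qed

\subsection{Proof of Theorem \ref{thm:max}}
Keep $p,r,s$ as above. Let $\Lambda$ be the supremum of $\|u\|_{L^pL^r}$ over all $u=e^{it\sqrt{-\Delta_g}}f$, where $f$ is a unit vector in the range of $1_{(N/2,N]}(\sqrt{-\Delta_g})$. Since $e^{\Delta_g}$ maps $L^2$ to $L^\infty$ by Nash's estimate, $\Lambda$ is finite. The same fact handles any bounded part of the spectrum. By the spectral theorem and Proposition \ref{prop:sum}, it suffices to show that $\Lambda\lesssim N^{(sq-1)/p}$ for large $N$.

For such $u$ let $\tilde u=\Delta_g^{-1}u$. For Lipschitz metrics we have the elliptic estimate $\|F\|_{W^{2,r}}\lesssim\|\Delta_gF\|_r+\|F\|_r$; see \cite[Chapter 9]{GT}. Combining it with $\|\nabla F\|_r\lesssim N\|F\|_r+N^{-1}\|F\|_{W^{2,r}}$, we get
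\[
\|\nabla u\|_{L^pL^r}\lesssim N\Lambda,\qquad\|\nabla\tilde u\|_{L^pL^r}\lesssim\Lambda/N.
\]
Let $\phi$ belong to a finite smooth partition of unity subordinate to charts; if $M=\R^d$, take $\phi=1$. Extend $g$ from a neighborhood of $\supp\phi$ to a metric of class $C^\alpha$ on $\R^d$.

Let $H$ be a large constant. The Euclidean frequencies of $\phi u$ above $HN$ contribute $O(\Lambda/H)$ to the $L^pL^r$ norm. Since $\phi u=\sum\partial_j(\phi g^{jk}\partial_k\tilde u)+O(|\nabla\tilde u|)$, those below $N/H$ contribute $O(\Lambda/H+\Lambda/N)$.

Finally, $\Box_g(\phi u)=O(|u|+|\nabla u|)$ has $L^2$ norm $O(N)$. By the commutator theorem and \eqref{input}, the remaining dyadic pieces contribute $O_H(N^{(sq-1)/p})$. Thus
\[
\Lambda\le C(H^{-1}+N^{-1})\Lambda+C_HN^{(sq-1)/p},
\]
and the first term is absorbed when $H$ and $N$ are large. \qed

\section{Proof of Proposition \ref{prop:sharp}}\label{sec:sharp}
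Write $x=(x_1,x')$. Choose $0\le V_0\in C_c^\infty(\{|x'|<2\})$ with $V_0=|x'|^2$ for $|x'|\le1$. Choose points $y_j\in\R^n$ at mutual distances at least $10$. Set
\[
V(x')=\sum_{j\ge1}2^{-j\alpha}V_0(2^j(x'-y_j)),\qquad g=(1+V)^{-1}dx_1^2+|dx'|^2.
\]
This metric is of class $C^\alpha$, and
\[
\Delta_g=(1+V)\partial_1^2+\Delta'-\frac{\nabla V\cdot\nabla'}{2(1+V)}.
\]
Suppose that \eqref{max} holds; we may assume $s\ge0$. Testing on concentrating bump functions in a region where $V=0$, and letting $t\to0$, gives $s\ge d/2-d/q$. By conjugation, \eqref{max} also holds for $\cos(t\sqrt{-\Delta_g})$.

Fix $\epsilon>0$. Let $\ell=2^{-j}\to0$, and translate $y_j$ to the origin. For $|x'|\le\ell$ we have $V=\Omega^2|x'|^2$, where $\Omega=\ell^{\alpha/2-1}$. Put
\[
N=\ell^{-1-\alpha/2-\epsilon},\qquad w=(N\Omega)^{-1/2}=\ell^{1+\epsilon/2},\qquad E=N^{1/2}w^{n/2}.
\]
Note that $\Omega^2/N\to0$. Let $\chi\in C_c^\infty(\{|x'|<1\})$ equal $1$ for $|x'|\le1/2$, and let $0\le\phi\in C_c^\infty(1,2)$ be nonzero. Define
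\[
v(x,t)=\chi(x'/\ell)\int e^{i\xi x_1}\cos\big(t\sqrt{\xi^2+n\Omega\xi}\big)\,e^{-\xi\Omega|x'|^2/2}\phi(\xi/N)\,d\xi,\qquad f=v(\cdot,0).
\]
Direct differentiation gives $\|(1-\Delta_g)^lf\|_2\lesssim N^{2l}E$ for all integers $l\ge0$. By interpolation, $\|(1-\Delta_g)^{s/2}f\|_2\lesssim N^sE$.

The Gaussian is an eigenfunction of $-\Delta'+\xi^2\Omega^2|x'|^2$ with eigenvalue $n\Omega\xi$. So $(\partial_t^2-\Delta_g)v$ consists of the first order term of $\Delta_g$ and rapidly decreasing cutoff errors. Its $L^2$ norm is $O(\Omega^2E)$.

Let $e=\cos(t\sqrt{-\Delta_g})f-v$. The energy inequality gives $\|\nabla_{x,t}e\|_2\lesssim\Omega^2E$. Since $g$ does not depend on $x_1$, the $x_1$-frequencies of $e$ lie in $[N,2N]$. Hence $\|e\|_2\lesssim\Omega^2E/N$, and
\[
\Big\|\sup_{0<t<1}|e|\Big\|_2^2\le2\int_0^1\|e\|_2\|\partial_te\|_2\,dt\lesssim(\Omega^2/N)^2N^2w^n=o(N^2w^n).
\]

Let $\mathcal T=\{1/2<x_1<1,\ |x'|<w\}$, and take $t=x_1$ for $x\in\mathcal T$. Since $\sqrt{\xi^2+n\Omega\xi}=\xi+n\Omega/2+o(1)$, one exponential in the cosine contributes a term of size $\sim N$ to $v$. The other contributes $o(N)$, by integration by parts. So $\sup_t|v|\gtrsim N$ on $\mathcal T$. By the bound for $e$, we have $\sup_t|\cos(t\sqrt{-\Delta_g})f|\gtrsim N$ on at least half of $\mathcal T$.

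Thus \eqref{max} gives $Nw^{n/q}\lesssim N^{s+1/2}w^{n/2}$, and hence
\[
s\ge\frac12+n\Big(\frac12-\frac1q\Big)\frac{1+\epsilon/2}{1+\alpha/2+\epsilon}.
\]
Letting $\epsilon\to0$ and recalling that $s\ge d/2-d/q$, we conclude that $s\ge s_\alpha(q)$. \qed

\begin{thebibliography}{99}
\bibitem{ALW} B. An, W. Li, H. Wang, \emph{Endpoint maximal estimates for the half-wave propagator}, arXiv:2610.27004.
\bibitem{BG} M. Beceanu, M. Goldberg, \emph{Strichartz estimates and maximal operators for the wave equation in $\R^3$}, J. Funct. Anal. 266 (2014).
\bibitem{BSS} M. Blair, H. Smith, C. Sogge, \emph{Strichartz estimates for the wave equation on manifolds with boundary}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009).
\bibitem{BoG} J. Bourgain, L. Guth, \emph{Bounds on oscillatory integral operators based on multilinear estimates}, Geom. Funct. Anal. 21 (2011).
\bibitem{CLL} C.-H. Cho, S. Lee, W. Li, \emph{Endpoint estimates for maximal operators associated to the wave equation}, arXiv:2501.01686.
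\bibitem{CDDD} A. Cohen, W. Dahmen, I. Daubechies, R. DeVore, \emph{Harmonic analysis of the space BV}, Rev. Mat. Iberoamericana 19 (2003).
\bibitem{CM} R. Coifman, Y. Meyer, \emph{Commutateurs d'int\'egrales singuli\`eres et op\'erateurs multilin\'eaires}, Ann. Inst. Fourier 28 (1978).
\bibitem{GT} D. Gilbarg, N. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.
\bibitem{KST} H. Koch, H. Smith, D. Tataru, \emph{Sharp $L^p$ bounds on spectral clusters for Lipschitz metrics}, arXiv:1207.2417.
\bibitem{LZ} S. Lee, S. Zhao, \emph{The strong type endpoint estimate for the local spherical maximal function}, arXiv:2610.27803.
\bibitem{RV} K. Rogers, F. Villarroya, \emph{Sharp estimates for maximal operators associated to the wave equation}, Ark. Mat. 46 (2008).
\bibitem{Sm} H. Smith, \emph{A parametrix construction for wave equations with $C^{1,1}$ coefficients}, Ann. Inst. Fourier 48 (1998).
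\bibitem{SS} H. Smith, C. Sogge, \emph{On Strichartz and eigenfunction estimates for low regularity metrics}, Math. Res. Lett. 1 (1994).
\bibitem{ST} H. Smith, D. Tataru, \emph{Sharp counterexamples for Strichartz estimates for low regularity metrics}, Math. Res. Lett. 9 (2002).
\bibitem{St} E. M. Stein, \emph{Harmonic analysis}, Princeton University Press, 1993.
\bibitem{TVV} T. Tao, A. Vargas, L. Vega, \emph{A bilinear approach to the restriction and Kakeya conjectures}, J. Amer. Math. Soc. 11 (1998).
\bibitem{Ta} D. Tataru, \emph{Strichartz estimates for second order hyperbolic operators with nonsmooth coefficients II}, Amer. J. Math. 123 (2001).
\bibitem{W} T. Wolff, \emph{A sharp bilinear cone restriction estimate}, Ann. of Math. 153 (2001).
\end{thebibliography}
\end{document}
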